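\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ddb}{\partial\bar\partial}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Orbifold resolutions, purity and the page-$r$-$\ddb$-property}
\author{Claude}
\date{Autonomous unpublished manuscript}
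\maketitle

\begin{abstract}
We express the last non-zero Fr\"olicher differential of certain families of
complex tori in terms of polynomials on a discrete cube. We then follow this
differential, together with the purity of the de Rham cohomology, through a
finite quotient and a resolution of its singularities. As a result we obtain,
for every $r\geq 2$, a simply connected compact complex manifold of dimension
$3r-1$ which is page-$r$-$\ddb$ but not page-$(r-1)$-$\ddb$. This settles a
problem of Popovici, Stelzig and Ugarte. For $r=2$ we also give a non-simply
connected example of dimension $3$, the lowest possible.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \cite{DGMS}, Deligne, Griffiths, Morgan and Sullivan showed that the
$\ddb$-lemma for a compact complex manifold amounts to two conditions. The
Fr\"olicher spectral sequence must degenerate at $E_1$, and the de Rham
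cohomology must be \emph{pure}, meaning that the Hodge filtration puts a Hodge
structure of weight $k$ on each $H^k$. Popovici, Stelzig and Ugarte
\cite{PSU} kept the second condition and weakened the first: a manifold is
\emph{page-$r$-$\ddb$} if its cohomology is pure and the spectral sequence
degenerates at $E_{r+1}$. Such manifolds have a canonical Hodge decomposition
in terms of $E_{r+1}$, and they have Jacobian and Albanese tori \cite{PU}. They
form a chain of classes
$$
\{\ddb\text{-manifolds}\}\subset\{\text{page-}1\text{-}\ddb\}\subset
\{\text{page-}2\text{-}\ddb\}\subset\{\text{page-}3\text{-}\ddb\}\subset\cdots
$$
The Iwasawa manifold shows that the first inclusion is strict. Whether the
others are strict was left open in \cite{PSU}.

Kasuya and Stelzig found further members of these classes, namely the complex
parallelisable solvmanifolds \cite{KS1} and a simply connected example
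\cite{KS2}, but these are all page-$1$-$\ddb$. Non-zero differentials on
arbitrarily late pages occur on the nilmanifolds of Bigalke and Rollenske
\cite{BR} and on simply connected manifolds \cite{KS2}, but those constructions
do not provide purity. To our knowledge, no manifold with pure cohomology and
$E_2\neq E_\infty$ was known. Here we prove that every inclusion in the chain
is strict, even among simply connected manifolds: \emph{for all $r\geq2$ and
$n\geq 3r-1$ there is a simply connected compact complex manifold of dimension
$n$ which is page-$r$-$\ddb$ and not page-$(r-1)$-$\ddb$} (Theorem
\ref{thm:main}). It can be taken to be an arbitrarily small deformation of a
page-$1$-$\ddb$-manifold. We also construct a threefold which is page-$2$-$\ddb$
and not page-$1$-$\ddb$. All dimensions are complex.

The strategy is the one with which Cavalcanti, Fern\'andez and Mu\~noz
\cite{CFM}, building on \cite{FM}, separated the Lefschetz property from
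formality. One starts with a manifold on which an obstruction can be computed
from finitely many forms. One divides by a finite group which removes the
fundamental group and the unwanted cohomology, but keeps the obstruction.
Finally one resolves the orbifold, checking that the obstruction and the desired
property both survive. Quotients and resolutions have been used in this way for
the $\ddb$-lemma in \cite{ASTT} and for its page-$1$ version in \cite{KS2}.

What has to be found is the initial manifold and a way of computing on it. We
deform solvmanifolds of the kind introduced by Nakamura \cite{Nak}, built from
the units of a cyclic cubic field. Their de Rham complexes split into pieces
described by affine functions on a cube $\{0,1\}^N$. If the functions have no
common zero, the piece has no de Rham cohomology, so it cannot spoil purity, and
its last differential is determined by a Nullstellensatz degree. The pieces
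which do spoil purity are removed by a group of involutions. An automorphism of
order three then removes what is left of the fundamental group.

The plan of the paper is the following. Section \ref{sec:purity} relates
Fr\"olicher differentials to Nullstellensatz degrees and computes the degrees
that we need. Section \ref{sec:resolutions} deals with blow-ups and resolutions.
In Section \ref{sec:examples} we combine the two and construct the examples.

\section{Purity and Nullstellensatz degree}\label{sec:purity}

\subsection{The level of a double complex}

We begin by attaching to a manifold, or to a finite quotient of one, a number
which records its place in the chain above.

Let $C$ be a complex with a finite decreasing filtration $F$. We write
$\delta(C)$ for the largest $j\geq1$ such that the differential $d_j$ of its
spectral sequence is non-zero, and put $\delta(C)=0$ if there is no such $j$.

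\begin{lemma}\label{lem:delta}
We have $\delta(C)\leq s$ if and only if $F^p\cap\im d\subset d(F^{p-s})$ for
all $p$.
\end{lemma}

\begin{proof}
Suppose the inclusions hold. If $x\in F^q$ and $dx\in F^{q+j}$ with $j>s$, then
$dx=dx'$ for some $x'\in F^{q+1}$, so $d_j[x]=0$. Conversely, let
$\delta(C)\leq s$ and let $dx\in F^p$, where $x\in F^q$ and $q<p-s$. The class
of $x$ in $E_{p-q}$ survives to $E_\infty$, so $x$ differs from a closed element
by an element of $F^{q+1}$. Thus $dx\in d(F^{q+1})$, and we iterate.
\end{proof}

Our double complexes are bounded and carry a conjugation, like the complex
$\A(M)$ of complex-valued forms on a compact complex manifold $M$. We filter
them by the first degree. A double complex is \emph{pure} if its total
cohomology satisfies $H^k=F^pH^k\oplus\overline{F^{k-p+1}H^k}$ for all $p$ and
$k$.

\begin{definition}
The \emph{level} $\lambda(A)$ of a double complex $A$ is $\delta(A)$ if $A$ is
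pure, and $\infty$ otherwise. If a finite group $G$ acts holomorphically on $M$,
we put $\lambda_G(M)=\lambda(\A(M)^G)$. We omit $G$ when it is trivial.
\end{definition}

So $M$ is page-$r$-$\ddb$ exactly when $\lambda(M)\leq r$, and compact K\"ahler
manifolds have level $0$. The level is unchanged by a shift of bidegrees by
$(i,i)$. It is also unchanged by \emph{$E_1$-isomorphisms}, that is, morphisms
which commute with conjugation and induce isomorphisms in Dolbeault cohomology.
The level of a direct sum is the maximum of the levels of the summands. In
particular, averaging gives
\begin{equation}\label{eq:subgroup}
\lambda_G(M)\leq\lambda_{G'}(M)\qquad\text{for } G'\subset G .
\end{equation}
We will check purity with the following standard criterion.

\begin{lemma}\label{lem:pure}
If $H^*(M,\CC)^G$ is spanned by classes of closed invariant forms of pure type,
then $\A(M)^G$ is pure.
\end{lemma}

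\begin{proof}
The class of a closed $k$-form of pure type lies in $F^p$ or in
$\overline{F^{k-p+1}}$, so these two subspaces span. A class in their
intersection pairs to zero, for reasons of type, with every closed form of pure
type and complementary degree. It vanishes because the Poincar\'e pairing is
non-degenerate on $H^*(M,\CC)^G$.
\end{proof}

\subsection{Families of tori}

Let $B$ be a compact complex torus of positive dimension. By a \emph{filtered
flat bundle} on $B$ we mean a flat complex vector bundle $(\cH,\nabla)$ with a
finite filtration by holomorphic subbundles such that
$\nabla F^p\subset\Omega^1_B\otimes F^{p-1}$. We filter its de Rham complex by
$$
F^p\A(B,\cH)=\bigoplus_{i,j}\A^{i,j}(B,F^{p-i}\cH).
$$
The complex $\gr^p_F\A(B,\cH)$ is in turn filtered by $i$, and the quotients are
the Dolbeault complexes of the holomorphic bundles
\begin{equation}\label{eq:graded}
\Omega^i_B\otimes\gr_F^{p-i}\cH .
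\end{equation}

Now let $\pi:Y\to B$ be a flat bundle of real tori with linear monodromy. Let
$H$ be the flat bundle of translation invariant complex $1$-forms on the fibres.
We view its sections as forms on $Y$ which vanish in the horizontal directions.
Suppose that $F^1\subset H$ is a holomorphic subbundle with
$H=F^1\oplus\overline{F^1}$. We declare the $(1,0)$-forms of $Y$ to be spanned
by $F^1$ and by the $(1,0)$-forms of $B$. For a local holomorphic section
$\theta$ of $F^1$, the form $d\theta=\nabla\theta$ lies in the ideal generated
by $\Omega^1_B$. So this almost complex structure is integrable, and $\pi$ is a
holomorphic family of complex tori. The exterior algebra $\bigwedge H$ is a
filtered flat bundle, and $\A(B,\bigwedge H)$ is the double complex of fibrewise
translation invariant forms on $Y$, with its Hodge filtration.

\begin{proposition}\label{prop:invariant}
The inclusion $\A(B,\bigwedge H)\subset\A(Y)$ is an $E_1$-isomorphism.
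\end{proposition}

\begin{proof}
Filter the $(p,\bullet)$-forms on both sides by the number $i$ of factors from
$\Omega^1_B$, and put $\cE=\Omega^i_B\otimes\bigwedge^{p-i}F^1$. The quotients
are
$$
\bigoplus_q\A^{0,\bullet-q}\big(B,\cE\otimes\textstyle\bigwedge^q(H/F^1)\big)
\qquad\text{and}\qquad \A^{0,\bullet}(Y,\pi^*\cE).
$$
These are the global sections of complexes of fine sheaves on $B$, with
cohomology sheaves $\cE\otimes\bigwedge^q(H/F^1)$ and
$\cE\otimes R^q\pi_*\cO_Y$. By Grauert's theorem, $R^q\pi_*\cO_Y$ is locally
free with fibres $H^q(Y_b,\cO)$. The map $\bigwedge^q(H/F^1)\to R^q\pi_*\cO_Y$
is an isomorphism on each fibre, because invariant forms compute the Dolbeault
cohomology of the torus $Y_b$. Hence the inclusion is a quasi-isomorphism on
each quotient.
\end{proof}

\subsection{Cube bundles}

Next we introduce the bundles into which $\bigwedge H$ will split. Let $\ft$ be
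the Lie algebra of $B$, so that $\ft^*$ is the space of holomorphic $1$-forms.
Let $Q=\{0,1\}^N$, with $N\geq0$. We denote by $P_i\subset\CC^Q$ the space of
functions on $Q$ given by polynomials of degree at most $i$, with $P_i=0$ for
$i<0$.

\begin{definition}
Let $\ell:Q\to\ft^*$ be an affine map. The \emph{cube bundle} $\cH(\ell)$ is the
trivial bundle on $B$ with fibre $\CC^Q$, connection $\nabla=d-\ell$ and
filtration $F^{-i}=P_i$. Here $\ell$ acts by multiplication of functions on $Q$.
If $\ell$ has no zero on $Q$, its \emph{Nullstellensatz degree} is
$$
\nu(\ell)=\min\{\,i\ |\ \langle\ell,g\rangle=1\text{ on }Q
\text{ for some } g\in P_i\otimes\ft\,\}.
$$
\end{definition}

This notion of degree comes from proof complexity \cite{BIKPP}, where the case
of one affine equation on a cube is the subset sum problem (see \cite{IPS}). We
do not distinguish bundles which differ by a shift of the filtration, since this
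does not affect $\delta$. Note that $\cH(\ell)\otimes\cH(\ell')$ is the cube
bundle of the map $\ell(\varepsilon)+\ell'(\varepsilon')$ on $Q\times Q'$.

\begin{example}\label{ex:edge}
Let $U$ have a frame $e,f$ with $\nabla e=-\eta\otimes e$ and
$\nabla f=-\eta'\otimes f$, where $\eta,\eta'\in\ft^*$. Let $F^0=U$ and $F^2=0$,
and let $F^1$ be spanned by $e+cf$, with $c\in\CC$. If $c\neq0$, we identify $e$
and $cf$ with the characteristic functions of $0$ and $1$ in $\{0,1\}$. Then
$e+cf$ is the constant function $1$, so $U=\cH(\ell)$ with $\ell(0)=\eta$ and
$\ell(1)=\eta'$. If $c=0$, then $U$ is a sum of two cube bundles with $N=0$.
\end{example}

\begin{proposition}\label{prop:cube}
If $\ell$ has no zero on $Q$, then $\A(B,\cH(\ell))$ is acyclic and
$$
\delta\big(\A(B,\cH(\ell))\big)=1+\nu(\ell).
$$
\end{proposition}

\begin{proof}
The bundles \eqref{eq:graded} are trivial. So the subcomplex
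$C=\bigwedge\ft^*\otimes\bigwedge\bar\ft^*\otimes\CC^Q$ of forms with constant
coefficients has the same $E_1$-page, and we may work in $C$. Its differential
is $-\ell\wedge$.

Take $g$ of degree $\nu=\nu(\ell)$ with $\langle\ell,g\rangle=1$. Contraction
with $g$ satisfies $\ell\wedge i_g\beta+i_g(\ell\wedge\beta)=\beta$, and it maps
$F^p$ into $F^{p-1-\nu}$. Hence $C$ is acyclic, and $\delta(C)\leq1+\nu$ by
Lemma \ref{lem:delta}.

For the other inequality let $n=\dim B$ and $s=\delta(C)$, and let $\Omega$ span
$\bigwedge^n\ft^*$. The element $\Omega\otimes1\in F^n$ is closed, hence exact.
By Lemma \ref{lem:delta} it has a primitive in $F^{n-s}$, which we may take in
$\bigwedge^{n-1}\ft^*\otimes\CC^Q$. This primitive is $-i_g\Omega$ for some
$g\in P_{s-1}\otimes\ft$, and its differential is $\langle\ell,g\rangle\,\Omega$.
Therefore $\nu\leq s-1$.
\end{proof}

\subsection{A computation of Nullstellensatz degrees}

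Let $\xi=e^{2\pi\sqrt{-1}/3}$. The cubes in our main example are products of
squares, each carrying a multiple of the function
\begin{equation}\label{eq:m}
m(x,y)=-\xi+(2+\xi)x+(\xi-1)y=(2+\xi)\big(x-\tfrac13\big)+(\xi-1)\big(y-\tfrac23\big).
\end{equation}
Its values at $(0,0),(1,0),(0,1),(1,1)$ are $-\xi,\ 2,\ -1,\ -\xi^2$. We write
$\bar m$ for the polynomial with conjugate coefficients.

We need one fact from linear algebra. Call a finite dimensional vector space
$V=V_0\oplus\cdots\oplus V_t$ with an operator $L$ of degree one a
\emph{Lefschetz module of width $t$} if $L^{t-2i}:V_i\to V_{t-i}$ is bijective
for all $i\leq t/2$. Equivalently, $V$ is a direct sum of Jordan strings, each
going from some degree $i$ to degree $t-i$. By the representation theory of
$\mathfrak{sl}_2$, the tensor product of Lefschetz modules of widths $t$ and
$t'$ is a Lefschetz module of width $t+t'$ for $aL\otimes1+b\,(1\otimes L')$,
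whenever $a,b\neq0$.

\begin{proposition}\label{prop:degree}
Let $s\geq1$. For $\alpha,\beta\in\CC^{s+1}$ consider the functions
$$
\varphi=\alpha_0+\sum_{j=1}^s\alpha_j\,m(x_j,y_j),\qquad
\psi=\beta_0+\sum_{j=1}^s\beta_j\,\bar m(x_j,y_j)
$$
on $\{0,1\}^{2s}$. There is a Zariski open set $\cU_s\subset\CC^{2s+2}$, meeting
the subspace $\alpha_0=\beta_0=0$, such that for $(\alpha,\beta)\in\cU_s$
$$
1\in\varphi P_s+\psi P_s,\qquad 1\notin\varphi P_{s-1}+\psi P_{s-1}.
$$
\end{proposition}

\begin{proof}
Put $D=2\dim P_{s-1}-\dim P_{s-2}$. We define $\cU_s$ by three open conditions:
\begin{itemize}
\item[(a)] $\varphi$ has no zero on the cube;
\item[(b)] $\varphi P_s+\psi P_s=P_{s+1}$;
\item[(c)] $\dim(\CC\cdot1+\varphi P_{s-1}+\psi P_{s-1})\geq D+1$.
\end{itemize}
The pairs $(\psi u,-\varphi u)$ with $u\in P_{s-2}$ lie in the kernel of
$(g,h)\mapsto\varphi g+\psi h$. So (a) gives
$\dim(\varphi P_{s-1}+\psi P_{s-1})\leq D$, and the three conditions imply the
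two assertions. From now on $\alpha_0=\beta_0=0$, and we omit these entries.
Since this subspace is irreducible, it is enough to satisfy each condition at
some point of it. Condition (a) holds for $\alpha=(1,0,\ldots,0)$.

For (b) and (c) we degenerate the cube, in the manner of the theorem of Harima
and Watanabe on free extensions \cite{HW}. For $\tau\in\CC$ let $R(\tau)$ be the
graded algebra with generators $z,x_1,y_1,\ldots,x_s,y_s$ of degree one and
relations
$$
x_1^2=zx_1,\quad y_1^2=zy_1,\qquad x_j^2=\tau zx_j,\quad y_j^2=\tau zy_j
\quad(j\geq2).
$$
The products of a power of $z$ with a square-free monomial in the other
generators form a basis, in which the structure constants are polynomials in
$\tau$. Put
$$
m_1=-\xi z+(2+\xi)x_1+(\xi-1)y_1,\qquad
m_j=-\tau\xi z+(2+\xi)x_j+(\xi-1)y_j\quad(j\geq2),
$$
and define $\bar m_j$ by replacing $\xi$ with $\bar\xi$. For $\tau\neq0$, we
identify $R(\tau)_i$ with $P_i$ by setting $z=1$ and substituting
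$\tau x_j,\tau y_j$ for $x_j,y_j$ when $j\geq2$. This sends $m_1$ to
$m(x_1,y_1)$ and $m_j$ to $\tau\,m(x_j,y_j)$. Conditions (b) and (c) are lower
bounds on ranks, so if they hold in $R(0)$ they hold for small $\tau\neq0$. In
(c), the constant $1$ is to be read as $z^s$.

For (b) take $\alpha=(1,0,\ldots,0)$ and $\beta=(1,\tau,\ldots,\tau)$, so that
$\varphi=m_1$ and $\psi=\sum\bar m_j$. Then
$$
R(0)/(\varphi)=V\otimes\bigotimes_{j\geq2}\CC[x_j,y_j]/(x_j^2,y_j^2),\qquad
V=\CC[z,x_1,y_1]/(x_1^2-zx_1,\,y_1^2-zy_1,\,m_1).
$$
As $m$ has no zero on the square, the graded pieces of $V$ have dimensions
$1,2,1$. The function $\bar m^2/m$ takes the values $-1,2,-1,-1$ on the square,
so it is not affine. This says that $\bar m_1^2\neq0$ in $V$, and so $V$ is a
Lefschetz module of width $2$ for $\bar m_1$. Therefore $R(0)/(\varphi)$ is a
Lefschetz module of width $2s$ for $\psi$. In particular $\psi$ maps degree $s$
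onto degree $s+1$, which is (b).

For (c) take $\alpha=\beta=(1,\tau,\ldots,\tau)$. By the second expression in
\eqref{eq:m}, at $\tau=0$ the elements $\varphi$ and $\psi$ span the same plane
as
$$
\ell'=x_1-\tfrac13z+x_2+\cdots+x_s,\qquad
\ell''=y_1-\tfrac23z+y_2+\cdots+y_s .
$$
Thus $R(0)/(\varphi,\psi)=V'\otimes_{\CC[z]}V''$, where
$$
V'=\CC[z,x_1,\ldots,x_s]/(x_1^2-zx_1,\,x_2^2,\ldots,x_s^2,\,\ell'),
$$
and $V''$ is defined likewise from the $y_j$ and $\ell''$.

We claim that $V'$ is a Lefschetz module of width $s$ for $z$. Split
$\CC[x_2,\ldots,x_s]/(x_2^2,\ldots,x_s^2)$ into Jordan strings for
$x_2+\cdots+x_s$. A string starting in degree $i$ has dimension $n=s-2i$. It
contributes to $V'$ a copy of
$$
\CC[z,x_1]/\big(x_1^2-zx_1,\ (x_1-\tfrac13z)^n\big)
$$
starting in degree $i$. This algebra has dimension one in degrees $0$ and $n$,
and vanishes above degree $n$. In each degree in between it is the space of
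functions on $\{0,1\}$, and $z$ identifies consecutive ones. Moreover
$z^n\neq0$, because $(-\frac13)^n\neq(\frac23)^n$. This proves the claim, and
shows that $V'$ has Hilbert series $(1+t)^s$. The same argument applies to $V''$.

It follows that $V'\otimes_\CC V''$ is a Lefschetz module of width $2s$ for
$z\otimes1-1\otimes z$. The cokernel of this operator is $R(0)/(\varphi,\psi)$,
so in degree $s$ the latter has dimension
$$
\binom{2s}{s}-\binom{2s}{s-1}=\dim P_s-D .
$$
Finally, the string $\CC[z]/(z^{s+1})$ generated by $1$ is a direct summand of
both $V'$ and $V''$. Hence $z^s\neq0$ in $V'\otimes_{\CC[z]}V''$, and (c)
follows.
\end{proof}

\section{Blow-ups and resolutions}\label{sec:resolutions}

In this section we pass from invariant forms to the forms of a smooth manifold.
Liu and Rao have shown that a modification can destroy the $\ddb$-lemma
\cite{LR}. So we cannot use an arbitrary resolution, and have to keep track of
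the centres which are blown up.

\subsection{The level of a blow-up}

The following is the equivariant form of the blow-up formula of Stelzig
\cite{St}.

\begin{proposition}\label{prop:blowup}
Let a finite group $G$ act holomorphically on a compact complex manifold $M$.
Let $Z\subset M$ be an invariant closed complex submanifold whose components
have codimension at least $2$, and let $\tilde M$ be the blow-up along $Z$. Then
$$
\lambda_G(\tilde M)=\max\{\lambda_G(M),\lambda_G(Z)\}.
$$
\end{proposition}

\begin{proof}
Treating one dimension at a time, we may assume that $Z$ has pure codimension
$n$. Let $\rho:\tilde M\to M$ be the projection, $j:E\to\tilde M$ the inclusion
of the exceptional divisor, and $t$ a real Chern form of $\cO_E(-1)$. In the
explicit version of \cite[\S3.1]{Meng}, the blow-up formula says that
$$
(\alpha,\beta_1,\ldots,\beta_{n-1})\longmapsto
\rho^*\alpha+\sum_{i=1}^{n-1}j_*\big(t^{i-1}\wedge(\rho|_E)^*\beta_i\big)
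$$
is an $E_1$-isomorphism from
$\A(M)\oplus\bigoplus_{i=1}^{n-1}\A^{\bullet-i,\bullet-i}(Z)$ to the currents on
$\tilde M$. The inclusion of $\A(\tilde M)$ in the currents is one too. If we
choose $t$ invariant, both maps are equivariant. Taking invariants commutes with
cohomology, and the result follows.
\end{proof}

\subsection{The level of a resolution}

\begin{lemma}\label{lem:quotient}
Suppose that, in suitable coordinates around each point of $M$, the stabiliser
in $G$ is a product of cyclic groups, each multiplying one coordinate by roots
of unity. Then $M/G$ is a complex manifold, and the pull-back
$\A(M/G)\to\A(M)^G$ is an $E_1$-isomorphism.
\end{lemma}

\begin{proof}
Locally the projection $\rho:M\to M/G$ is $(z_i)\mapsto(z_i^{n_i})$. Expanding
in monomials, we see that the invariant holomorphic forms are the pull-backs of
holomorphic forms, that is, $(\rho_*\Omega^p_M)^G=\Omega^p_{M/G}$. As $\rho$ is
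finite, this gives $H^q(M/G,\Omega^p)=H^q(M,\Omega^p)^G$.
\end{proof}

For an action of order three, two blow-ups are enough to reach this situation.
This procedure is used for isolated fixed points in \cite{FM}.

\begin{proposition}\label{prop:three}
Let $\sigma$ be an automorphism of order three of a compact connected complex
manifold $W$, and suppose that its fixed locus is K\"ahler. Then there is a
manifold $\hat W$, obtained from $W$ by two successive blow-ups along components
of the fixed locus, such that $X=\hat W/\langle\sigma\rangle$ is smooth and
$\lambda(X)=\lambda_{\langle\sigma\rangle}(W)$.
\end{proposition}

\begin{proof}
Blow up the components of the fixed locus of codimension at least $2$. Write the
normal bundle of such a component as $N_1\oplus N_2$, where $\sigma$ acts on
$N_i$ by $\xi^i$. The fixed locus in the exceptional divisor is the disjoint
union of $\PP(N_1)$ and $\PP(N_2)$, which are K\"ahler. The normal bundle of
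$\PP(N_1)$ is $\cO(-1)\oplus\mathrm{Hom}(\cO(-1),N_2)$, and $\sigma$ acts on it
by the scalar $\xi$. Similarly it acts by $\xi^2$ on the normal bundle of
$\PP(N_2)$. So if we blow up the fixed components of codimension at least $2$
once more, the fixed locus becomes a smooth divisor. All the centres have level
$0$, and we conclude by Proposition \ref{prop:blowup} and Lemma
\ref{lem:quotient}.
\end{proof}

\section{Examples}\label{sec:examples}

We now construct manifolds of every finite level $r\geq2$. The first example
needs no quotient, and shows the mechanism on a cube of dimension one.

\begin{example}\label{ex:threefold}
The matrix $A=\left(\begin{smallmatrix}\sqrt{-1}&-1\\1&0\end{smallmatrix}\right)$
preserves the lattice $\ZZ[\sqrt{-1}]^2\subset\CC^2$. Its eigenvalues are
$\kappa=\sqrt{-1}\,(1+\sqrt5)/2$ and $\kappa^{-1}$. Choose linear coordinates
$w_1,w_2$ in which $A=\mathrm{diag}(\kappa,\kappa^{-1})$. Let $M$ be the
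quotient of $\CC^*\times(\CC^2/\ZZ[\sqrt{-1}]^2)$ by
$(\mu,w)\mapsto(\kappa\mu,Aw)$. This is a flat bundle of real tori over the
elliptic curve $B=\CC^*/\kappa^\ZZ$. The forms
$$
\eta=d\mu/\mu,\qquad e=\mu^{-1}dw_1,\qquad f=\mu\,dw_2
$$
descend to $M$, and $de=-\eta\wedge e$, $df=\eta\wedge f$. We give $M$ the
complex structure defined by
$$
F^1=\langle\,e+f,\ d\bar w_2\,\rangle .
$$
This is a holomorphic subbundle of $H$, and it is complementary to
$\overline{F^1}=\langle\bar e+\bar f,\,dw_2\rangle$.

As a filtered flat bundle, $H=U\oplus L_1\oplus L_2$, where
$U=\langle e,f\rangle$ and $L_i=\langle d\bar w_i\rangle$. Since
$\bar\kappa=-\kappa$ is not a power of $\kappa$, the $L_i$ are holomorphically
non-trivial line bundles of degree zero. By \eqref{eq:graded}, the summands
$\bigwedge U\otimes L_i$ of $\bigwedge H$ contribute nothing to $E_1$. What
remains of $\bigwedge H$ consists of two copies of $U$ and four trivial flat
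line bundles. The latter are spanned by the products of the closed $(1,1)$-forms
$dw_1\wedge dw_2=(e+f)\wedge f$ and $d\bar w_1\wedge d\bar w_2$.

By Example \ref{ex:edge}, $U=\cH(\ell)$ with $\ell(0)=\eta$ and $\ell(1)=-\eta$,
so $\nu(\ell)=1$. Propositions \ref{prop:invariant} and \ref{prop:cube} and
Lemma \ref{lem:pure} give $\lambda(M)=2$. Thus $M$ is a threefold which is
page-$2$-$\ddb$ and not page-$1$-$\ddb$. There is no such example in lower
dimension, because the Fr\"olicher spectral sequence of a compact curve or
surface degenerates at $E_1$.
\end{example}

To obtain simply connected examples we use a base of dimension two, with a
symmetry of order three.

\begin{example}\label{ex:cubic}
In this example the index $i$ runs over $\ZZ/3$, and $\sigma$ is the cyclic
shift of $\CC^3$, given by $(\sigma w)_i=w_{i+1}$. Let
$$
T=\{\mu\in(\CC^*)^3\ |\ \mu_0\mu_1\mu_2=1\}.
$$
We identify the character group of $T$ with $\ZZ[\xi]$ by sending $\mu_i$ to
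$\xi^i$, and we write $\mu^a$ for the character corresponding to $a$. Then
$(\sigma\mu)^a=\mu^{\xi a}$. The form $\eta_a=d\log\mu^a$ is additive in $a$, so
there is a basis $\eta^+,\eta^-$ of the invariant holomorphic $1$-forms with
\begin{equation}\label{eq:eta}
\eta_a=a\,\eta^++\bar a\,\eta^- .
\end{equation}

Let $\mathfrak o$ be the ring of integers of the cyclic cubic field
$\QQ(\cos\frac{2\pi}7)$. Its three real embeddings make $\mathfrak o$ a lattice
in $\RR^3$, on which $\sigma$ acts as a generator of the Galois group. Let
$\Gamma$ be the group of totally positive units congruent to $1$ modulo
$2\mathfrak o$. It is invariant under $\sigma$, and by Dirichlet's unit theorem
it is a cocompact lattice in $T\cap\RR_{>0}^3$. Hence $B=T/\Gamma$ is a compact
complex torus of dimension $2$, with an action of $\sigma$. The lattice
$\Lambda=\mathfrak o+\sqrt{-1}\,\mathfrak o\subset\CC^3$ is preserved by
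$\sigma$, and by $\Gamma$ acting by coordinatewise multiplication.

Fix $a\in\ZZ[\xi]$. For $\gamma\in\Gamma$ the triple $(\gamma^{a\xi^i})_i$ lies
in $\Gamma$, since it equals $\gamma$ for $a=1$ and $\sigma\gamma$ for $a=\xi$.
So we have a flat bundle of tori over $B$,
$$
Y_a=(T\times\CC^3/\Lambda)/\Gamma,\qquad
\gamma\cdot(\mu,w)=\big(\gamma\mu,\ (\gamma^{a\xi^i}w_i)_i\big).
$$
Because $\Gamma$ is real, the forms
$$
e_i=\mu^{-a\xi^i}dw_i,\qquad f_i=\mu^{-a\xi^{i+1}}d\bar w_{i+1}
$$
descend to $Y_a$. They are a holomorphic frame of $H$, with
\begin{equation}\label{eq:structure}
de_i=-\eta_{a\xi^i}\wedge e_i,\qquad df_i=-\eta_{a\xi^{i+1}}\wedge f_i .
\end{equation}
For $c$ in the unit disc $\Delta\subset\CC$, let $F^1$ be spanned by the three
forms $e_i+cf_i$. If they all vanish on a real vertical vector $v$, then
$|e_i(v)|=|c|\,|e_{i+1}(v)|$ for all $i$, so $v=0$. Therefore
$H=F^1\oplus\overline{F^1}$, and we obtain a complex manifold $Y_{a,c}$. For
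$c=0$ it is a complex parallelisable solvmanifold.

The maps
$$
\iota(\mu,w)=(\mu,-w),\qquad\sigma(\mu,w)=(\sigma\mu,\sigma w)
$$
descend to commuting automorphisms of $Y_{a,c}$. Indeed, they normalise the
action of $\Gamma$, the first changes the signs of $e_i$ and $f_i$, and
$\sigma^*e_i=e_{i+1}$, $\sigma^*f_i=f_{i+1}$. Since $\Gamma$ acts trivially on
$\frac12\Lambda/\Lambda$, the fixed locus of $\iota$ consists of $64$ disjoint
sections of $Y_{a,c}\to B$.
\end{example}

Now fix $k\geq1$. For $a\in\ZZ[\xi]^k$, $c\in\Delta^k$ and
$I\subset\{1,\ldots,k\}$, let $Y_I$ be the fibre product over $B$ of the
manifolds $Y_{a_j,c_j}$ with $j\in I$. We write $Y$ for the fibre product of all
of them, which has dimension $3k+2$. The involutions $\iota_1,\ldots,\iota_k$ of
the factors generate a group $G_0=(\ZZ/2)^k$. Letting $\sigma$ act diagonally,
we get an action of $G=G_0\times\langle\sigma\rangle$. Let $s(c)$ be the number
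of non-zero coordinates of $c$.

\begin{proposition}\label{prop:orbifold}
There is $a\in\ZZ[\xi]^k$ such that, for all $c\in\Delta^k$ and all $I$,
$$
\lambda_{G_0}(Y_I)\leq1+s(c),\qquad\lambda_G(Y)=1+s(c).
$$
\end{proposition}

\begin{proof}
By Proposition \ref{prop:invariant}, we may replace $\A(Y)^{G_0}$ by the de Rham
complex of the filtered flat bundle $\bigotimes_j\bigwedge^{\rm even}H_j$, where
$H_j$ belongs to the $j$-th factor. We first split this bundle into cube
bundles. We describe a cube bundle by its \emph{weight}, a function
$\varphi:Q\to\ZZ[\xi]$ such that $\ell=\eta_\varphi$.

Consider one factor, and drop the index $j$. Then $H=U_0\oplus U_1\oplus U_2$,
where $U_i=\langle e_i,f_i\rangle$ is as in Example \ref{ex:edge}. So
$\bigwedge^{\rm even}H$ is the sum of the filtered flat bundles
$$
\textstyle\bigwedge^{n_0}U_0\otimes\bigwedge^{n_1}U_1\otimes\bigwedge^{n_2}U_2,
\qquad n_i\in\{0,1,2\},\quad n_0+n_1+n_2\ \text{even}.
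$$
The map $\sigma$ permutes the types $(n_0,n_1,n_2)$ cyclically and multiplies
the weights by $\xi$. Up to these permutations, \eqref{eq:structure} gives the
following list.
\begin{itemize}
\item The types $(0,0,0)$ and $(2,2,2)$ are line bundles of weight $0$. They are
spanned by $1$ and by the volume form of the fibres, which is closed and of
bidegree $(3,3)$.
\item The types $(2,0,0)$ and $(0,2,2)$ are line bundles of weights $-a\xi^2$
and $a\xi^2$.
\item If $c\neq0$, the type $(1,0,1)$ is a cube bundle on a square. With
coordinates $x$ for $U_2$ and $y$ for $U_0$, its weight is
$a(\xi^{2+x}+\xi^{y})=a\,m(x,y)$.
\item If $c\neq0$, the type $(1,2,1)$ has weight
$a(m(x,y)-1)=-a\,m(1-x,1-y)$. After reflecting the square, which preserves the
filtration, this becomes $-a\,m(x,y)$.
\end{itemize}
If $c=0$, each of the last two types splits into four line bundles, whose
weights are the values of these functions.

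Let $S$ be the finite set consisting of $0$, the sixth roots of unity and their
doubles. We conclude that $\bigotimes_j\bigwedge^{\rm even}H_j$ is a direct sum
of cube bundles with weights of the form
\begin{equation}\label{eq:weight}
\varphi=\sum_{j\notin J}a_jb_j+\sum_{j\in J}a_ju_j\,m(x_j,y_j),
\qquad b_j\in S,\quad u_j^6=1,
\end{equation}
where $J\subset\{j\ |\ c_j\neq0\}$. Call a summand \emph{trivial} if every
factor has type $(0,0,0)$ or $(2,2,2)$. This happens exactly when $J$ is empty
and all the $b_j$ vanish.

We choose $a$ so that the following conditions hold. They do not involve $c$.
\begin{itemize}
\item[(i)] $\sum_j a_jb_j\neq0$ for every non-zero $b\in S^k$.
\item[(ii)] For every function of the form \eqref{eq:weight}, with $J$ any
non-empty subset of $\{1,\ldots,k\}$, the coefficients of the pair
$(\varphi,\bar\varphi)$ lie in the set $\cU_{|J|}$ of Proposition
\ref{prop:degree}.
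\end{itemize}
To see that this is possible, regard $a$ and $\bar a$ as independent variables
in $\CC^{2k}$. We have imposed finitely many Zariski open conditions. Those in
(i) are clearly non-empty. Those in (ii) are non-empty because the linear map
giving the coefficients of $(\varphi,\bar\varphi)$ has the subspace
$\alpha_0=\beta_0=0$ in its image. The pairs $(a,\bar a)$ with $a\in\ZZ[\xi]^k$
are the integer combinations of a basis of $\CC^{2k}$. So they are Zariski
dense, and one of them satisfies all the conditions.

The values of $u_jm$ are non-zero elements of $S$. Hence, by (i), the weight of
a non-trivial summand has no zero. By \eqref{eq:eta}, the equation
$\langle\ell,g\rangle=1$ reads $\varphi g^++\bar\varphi g^-=1$. So (ii) gives
$\nu(\ell)=|J|$, and this is also true when $J$ is empty. By Proposition
\ref{prop:cube}, the de Rham complex of a non-trivial summand is acyclic and has
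$$
\delta=1+|J|\leq1+s(c).
$$
The trivial summands have $\delta=0$. Their cohomology is spanned by products of
constant forms on $B$ with volume forms of the fibres of some of the factors. By
Lemma \ref{lem:pure}, $\A(Y)^{G_0}$ is pure, and so
$\lambda_{G_0}(Y)\leq1+s(c)$. The same argument applies to $Y_I$, whose summands
are those with type $(0,0,0)$ outside $I$.

By \eqref{eq:subgroup}, we also have $\lambda_G(Y)\leq1+s(c)$. It remains to see
that the last differential survives on the $\sigma$-invariant part. Take the
summand with type $(1,0,1)$ in the factors where $c_j\neq0$ and type $(2,0,0)$
in the others. Its de Rham complex $C$ has $\delta(C)=1+s(c)$. The three
summands $C$, $\sigma^*C$ and $(\sigma^2)^*C$ are distinct, so the invariant
part of their sum is isomorphic to $C$ as a filtered complex. It is a filtered
direct summand of $\A(B,\bigwedge H)^G$, and therefore
$\lambda_G(Y)\geq1+s(c)$.
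\end{proof}

\begin{remark}
The involutions are needed for purity. Let $k=1$ and $a,c\neq0$. The part of
$H^3(Y,\CC)$ on which $\iota$ acts by $-1$ is the space of flat sections of
$\bigwedge^3H$, which contains $dw_0\wedge dw_1\wedge dw_2$. A flat section of a
cube bundle is a function supported on the zeros of the weight. For type
$(1,1,1)$ these zeros are two opposite vertices of $\{0,1\}^3$, while $F^2$
consists of the affine functions. For the other types of degree three the weight
has one zero in $\{0,1\}$, while $F^2$ consists of the constants. So $F^2$
vanishes on this part of $H^3(Y,\CC)$, and the cohomology of $Y$ is not pure.
\end{remark}

Finally we resolve the orbifold $Y/G$.

\begin{theorem}\label{thm:main}
For every $k\geq1$ there is a proper holomorphic submersion
$\mathcal X\to\Delta^k$ whose fibres $X_c$ are simply connected manifolds of
dimension $3k+2$ with
$$
\lambda(X_c)=1+s(c).
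$$
In particular, for all $r\geq2$ and $n\geq3r-1$ there is a simply connected
compact complex manifold of dimension $n$ which is page-$r$-$\ddb$ and not
page-$(r-1)$-$\ddb$.
\end{theorem}

\begin{proof}
Take $a$ as in Proposition \ref{prop:orbifold}, and fix $c$. Let $\hat Y_j$ be
the blow-up of $Y_{a_j,c_j}$ along the $64$ sections fixed by $\iota_j$. For
disjoint sets $K,I\subset\{1,\ldots,k\}$, let $Y_{K,I}$ be the fibre product
over $B$ of the $\hat Y_j$ with $j\in K$ and the $Y_{a_j,c_j}$ with $j\in I$. If
$j\notin K\cup I$, then $Y_{K\cup\{j\},I}$ is the blow-up of $Y_{K,I\cup\{j\}}$
along a $G$-invariant centre. This centre consists of $64$ disjoint copies of
$Y_{K,I}$, each preserved by $G_0$. By induction on $|K|$, Propositions
\ref{prop:blowup} and \ref{prop:orbifold} give
$\lambda_{G_0}(Y_{K,I})\leq1+s(c)$. For
$\hat Y=\hat Y_1\times_B\cdots\times_B\hat Y_k$ we deduce
$$
1+s(c)=\lambda_G(Y)\leq\lambda_G(\hat Y)\leq\lambda_{G_0}(\hat Y)\leq1+s(c).
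$$

The involution $\iota_j$ fixes a smooth divisor of $\hat Y_j$, which is
submersive over $B$. So Lemma \ref{lem:quotient} applies to the action of $G_0$
on $\hat Y$. The quotient $W=\hat Y/G_0$ is a manifold with an action of
$\sigma$, and since the pull-back is equivariant,
$\lambda_{\langle\sigma\rangle}(W)=1+s(c)$. The map $W\to B$ is a submersion
whose fibres are products of Kummer threefolds. As is well known, these are
K\"ahler and simply connected.

The eigenvalues of $\sigma$ on $\ft$ are $\xi$ and $\xi^2$, so $\sigma$ has
finitely many fixed points on $B$. Its fixed locus in $W$ is therefore contained
in finitely many fibres, and hence is K\"ahler. Proposition \ref{prop:three}
gives a manifold $X_c=\hat W/\langle\sigma\rangle$ of dimension $3k+2$ with
$\lambda(X_c)=1+s(c)$.

Let us see that $X_c$ is simply connected. Blow-ups do not change the
fundamental group, so $\hat W\to B$ induces an isomorphism on $\pi_1$. Thus the
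universal cover of $\hat W$ is $\hat W\times_B\ft$, and $X_c$ is its quotient by
the group generated by all the lifts of $\sigma$. By a theorem of Armstrong
\cite{Arm}, the quotient of a simply connected manifold by a properly
discontinuous group is simply connected if the group is generated by elements
with fixed points. A lift of $\sigma$ acts on $\ft$ by an affine map with linear
part $\sigma$, so it fixes a point $\tilde b\in\ft$. Let $b\in B$ be the image
of $\tilde b$. In the fibre $W_b$, the exceptional planes over the origins of
the factors form a copy of $(\PP^2)^k$. On it $\sigma$ acts factor by factor, so
it has a fixed point there. The fibres of a blow-up are projective spaces, so
above this point there is a fixed point $p\in\hat W$. Then $(p,\tilde b)$ is
fixed by the given lift, as required.

Now let $c$ vary. By \eqref{eq:structure}, the forms $dc_j$ and $\eta^\pm$,
together with the forms $e_i+c_jf_i$ of each factor, define an integrable
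complex structure on $\Delta^k\times Y$. The projection to $\Delta^k$ is a
holomorphic submersion, and $G$ acts holomorphically along its fibres. Near a
fixed point, such an action of a finite group is linear in suitable fibre
coordinates, and independent of $c$. So the blow-ups and quotients above can be
carried out on the total space, and they produce a proper submersion
$\mathcal X\to\Delta^k$ with fibres $X_c$.

For the last assertion take $k=r-1$ and all $c_j\neq0$. Then $X_c$ has dimension
$3r-1$ and level $r$. By the K\"unneth formula, the double complex of
$X_c\times\PP^{n-3r+1}$ is $E_1$-isomorphic to a sum of shifted copies of
$\A(X_c)$, so this product also has level $r$.
\end{proof}

\begin{remark}
The manifolds $X_c$ are all diffeomorphic, and each of the levels
$1,\ldots,k+1$ occurs arbitrarily close to $c=0$. We do not claim that the
dimension $3r-1$ is the smallest possible. A manifold of dimension $n$ has
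$d_n=0$, because non-zero holomorphic $n$-forms are not exact and their
conjugates span $H^{0,n}_{\bar\partial}$. So level $r$ requires $n\geq r+1$.
Example \ref{ex:threefold} attains this bound for $r=2$, and together with
$\PP^3$ and the Iwasawa manifold it shows that the finite levels of threefolds
are exactly $0$, $1$ and $2$.
\end{remark}

\end{document}
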